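\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\ep}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathbb B}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\ind}[1]{1_{\{#1\}}}

\title{Sharp conditions for weak convergence of the function-indexed integrated periodogram under stable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For symmetric $\alpha$-stable noise, the natural limit of the integrated periodogram indexed by a class of functions is a random series with i.i.d.\ stable coefficients. We determine when uniform convergence of this series, which is necessary for a functional limit theorem, is also sufficient. For $\alpha\in(0,1]$ it is sufficient for every class. For $\alpha\in(1,2)$ it is sufficient if the metric entropy of the $k$th dyadic block of Fourier coefficients is $O(k^{1/(\alpha-1)}\log k)$, and there are counterexamples for every larger order of growth. The finite-dimensional distributions converge exactly when the coefficients lie in $\ell^\alpha$. These results strengthen, and at one point correct, theorems of Can, Mikosch and Samorodnitsky. They carry over to linear processes under a weaker condition on the filter.
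\end{abstract}

\section{Introduction}

Many statistics of a stationary time series $(X_t)$ are weighted integrals of its periodogram,
\[
J_{n,X}(f)=\int_0^\pi I_{n,X}(\lambda)f(\lambda)\,d\lambda,\qquad
I_{n,X}(\lambda)=\frac1n\Bigl|\sum_{t=1}^nX_te^{-i\lambda t}\Bigr|^2 .
\]
The empirical spectral distribution function and the Whittle likelihood are examples. Their analysis calls for limit theorems that are uniform over a class $\F$ of weights $f$. When enough moments are finite, such theorems are due to Dahlhaus \cite{Da} and to Mikosch and Norvai\v sa \cite{MN}.

Suppose instead that $(X_t)$ is a linear process driven by i.i.d.\ symmetric $\alpha$-stable (S$\alpha$S) noise with $0<\alpha<2$. Davis and Resnick \cite{DR} found the limits of the sample autocovariances. Whittle estimation was treated in \cite{MGKA}, and the class of indicators of intervals by Kl\"uppelberg and Mikosch \cite{KM}. General classes were studied by Can, Mikosch and Samorodnitsky \cite{CMS}; see also \cite{Can}. For the noise itself, the limit is a multiple of
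\begin{equation}\label{series}
\sum_{j\ge1}a_j(f)Y_j,\qquad f\in\F,
\end{equation}
where the $a_j(f)$ are the cosine coefficients of $f$ and the $Y_j$ are i.i.d.\ S$\alpha$S. In \cite{CMS}, the finite-dimensional distributions are shown to converge for coefficients in $\ell^\alpha\log\ell$. Functional convergence is proved for $\alpha<1$ when the envelope $(\sup_f|a_j(f)|)_j$ lies in $\ell^\alpha\log\ell$. For $\alpha\in[1,2)$ it is asserted when the covering numbers of the dyadic blocks of coefficients obey a polynomial bound of degree less than $\alpha$. We know of no later improvement of these results.

A functional limit theorem can hold only if the series \eqref{series} converges uniformly on $\F$ almost surely. For compact classes, this says that the limit is sample-continuous. The best one could hope for is that nothing else is needed. We show that this is true if and only if $\alpha\le1$, and we find the exact entropy bound under which it remains true for $\alpha>1$.
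\begin{itemize}
\item For $\alpha\in(0,1]$, uniform convergence of \eqref{series} is necessary and sufficient (Theorem~\ref{small}). In particular, no entropy condition is needed when $\alpha=1$.
\item For $\alpha\in(1,2)$, it is necessary and sufficient among classes whose $k$th dyadic block has entropy $O(k^{1/(\alpha-1)}\log k)$ (Theorem~\ref{large}). The condition of \cite{CMS} implies entropy $O(k)$.
\item The order $k^{1/(\alpha-1)}\log k$ cannot be multiplied by any unbounded factor (Theorem~\ref{sharp}).
\end{itemize}
We also replace $\ell^\alpha\log\ell$ by the optimal space $\ell^\alpha$. The hypotheses of \cite[Theorem 3.7]{CMS} do not force the limit to be bounded, so that theorem needs an additional assumption. Remark~\ref{correction} identifies the weakest one. For $\alpha>1$ we give a second sufficient condition, in terms of Rademacher type. We do not give a criterion for classes that satisfy neither the entropy condition nor the type condition.

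The proofs in \cite{CMS} rest on polynomial tail bounds for real quadratic forms. We instead compare the vector-valued quadratic form directly with the series \eqref{series}. After decoupling, we remove the largest term from each row of the form. The removed terms add up to a contraction of the limit series, and the remaining rows have moments of all orders below $2\alpha$. This gain of integrability is familiar from the LePage representation of stable vectors; see \cite{MP} and \cite[Chapter 5]{LT}. The use of dyadic blocks comes from \cite{KM,CMS}.

Section~\ref{prelim} fixes the notation. Section~\ref{iid} contains the results for i.i.d.\ sequences, and Section~\ref{linear} transfers them to linear processes. The inequalities for independent sums that we need are collected in the Appendix.

\section{Preliminaries on the periodogram and its limit}\label{prelim}

Let $(\ep_t)$ be i.i.d.\ with $Ee^{iu\ep_1}=e^{-|u|^\alpha}$, $0<\alpha<2$. Put $b_n=(n\log n)^{1/\alpha}$ and
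\[
Z_{n,0}=n^{-2/\alpha}\sum_{t=1}^n\ep_t^2,\qquad
Z_{n,j}=b_n^{-1}\sum_{t=1}^{n-j}\ep_t\ep_{t+j},\quad j\ge1,
\]
so that $Z_{n,j}=0$ for $j\ge n$. The following result is due to Davis and Resnick \cite{DR}; in this form it is \cite[Lemma 3.1]{CMS}.

\begin{lemma}\label{DR}
For each $m$, $(Z_{n,0},\dots,Z_{n,m})\Rightarrow(Y_0,\dots,Y_m)$. The $Y_j$ are independent, $Y_0$ is positive $\alpha/2$-stable, and $Y_1,Y_2,\dots$ are distributed as a fixed positive multiple of $\ep_1$.
\end{lemma}

For a real sequence $\ba=(a_j)_{j\ge1}$ let
\[
T_n(\ba)=\sum_{j\ge1}a_jZ_{n,j},\qquad Y(\ba)=\sum_{j\ge1}a_jY_j .
\]
The second series converges a.s.\ if and only if $\ba\in\ell^\alpha$. Write $a_j(f)=\int_0^\pi f(\lambda)\cos(j\lambda)\,d\lambda$, $\ba(f)=(a_j(f))_{j\ge1}$ and $\gamma_{n,\ep}(0)=n^{-1}\sum_{t\le n}\ep_t^2$. Expanding the periodogram gives
\begin{equation}\label{JT}
\begin{aligned}
\frac n{b_n}\bigl[J_{n,\ep}(f)-a_0(f)\gamma_{n,\ep}(0)\bigr]&=2T_n(\ba(f)),\\
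\Bigl(\frac n{\log n}\Bigr)^{1/\alpha}\Bigl[\frac{J_{n,\ep}(f)}{\gamma_{n,\ep}(0)}-a_0(f)\Bigr]&=\frac{2T_n(\ba(f))}{Z_{n,0}} .
\end{aligned}
\end{equation}
We therefore work with an arbitrary nonempty set $\A$ of sequences. We assume throughout that
\[
w_j=\sup_{\ba\in\A}|a_j|<\infty,\qquad j\ge1 .
\]
Let $\|\cdot\|$ be the supremum norm over $\A$. Define $x_j\in\ell^\infty(\A)$ by $x_j(\ba)=a_j$, and let $\B$ be the closed linear span of the $x_j$. Then $\|x_j\|=w_j$, and $T_n=\sum_jZ_{n,j}x_j$ is a random element of the separable Banach space $\B$. Our basic condition is
\begin{equation}\tag{C}\label{C}
\sum_{j\ge1}Y_jx_j\quad\text{converges a.s.\ in }\B .
\end{equation}
We say that \emph{the functional limit theorem holds on $\A$} if $Y$ has a version in $\B$ and $(T_n,Z_{n,0})\Rightarrow(Y,Y_0)$ in $\B\times\mathbb R$. For $\A=\{\ba(f):f\in\F\}$, the two processes in \eqref{JT} then converge weakly, in the uniform norm over $\F$, to $2Y$ and $2Y/Y_0$.

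The next lemma is a standard consequence of the It\^o--Nisio theorem.

\begin{lemma}\label{IN}
Let $\B'\supset\B$ be a separable closed subspace of $\ell^\infty(\A)$. Then \eqref{C} holds if and only if $\A\subset\ell^\alpha$ and $Y$ has the finite-dimensional distributions of a random element of $\B'$.
\end{lemma}

\begin{proof}
Only the ``if'' part needs proof. Choose a countable set $\A_0\subset\A$ which determines the norm of $\B'$. Restriction to $\A_0$ is a Borel isomorphism of $\B'$ onto a Borel subset of $\mathbb R^{\A_0}$. Hence $(Y(\ba))_{\ba\in\A_0}$ is a.s.\ the restriction of a random element $Y$ of $\B'$. Put $S_m=\sum_{j\le m}Y_jx_j$. By symmetry, $2S_m-Y$ has the law of $Y$. Thus $P(S_m\notin K)\le2P(Y\notin K)$ for compact convex $K$, and $(S_m)$ is tight. A series of independent symmetric vectors with tight partial sums converges a.s.\ \cite{IN}.
\end{proof}

If $\A\subset\ell^\alpha$ is compact for coordinatewise convergence, we may take $\B'=\mathbb C(\A)$, the space of continuous functions on $\A$. So in this case \eqref{C} is equivalent to sample continuity of $Y$, and weak convergence in $\B$ is weak convergence in $\mathbb C(\A)$.

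From now on, $p=1$ if $\alpha>1$ and $p=\alpha/2$ if $\alpha\le1$. The letters $C,c$ denote positive constants which depend only on $\alpha$ unless we say otherwise. We write $|\cdot|_r$ for the $\ell^r$ norm and $(r_t)$ for i.i.d.\ symmetric signs.

\section{The i.i.d.\ case}\label{iid}

\subsection{A comparison inequality}\label{comparison}

Fix $n\ge2$ and normalize the class so that
\begin{equation}\label{norm}
E\Bigl\|\sum_{j=1}^n\ep_jx_j\Bigr\|^p\le1 .
\end{equation}
Let $(\ep'_t)$ be an independent copy of $(\ep_t)$, and put $V_t=\sum_{j=1}^n\ep'_{t+j}x_j$. The decoupling inequality \eqref{dec} and the contraction principle \eqref{contr}, applied given $(\ep_t)$, yield
\begin{equation}\label{decoupled}
E\|b_nT_n\|^p\le C\,E\Bigl\|\sum_{1\le t<s\le n}\ep_t\ep_s'x_{s-t}\Bigr\|^p
\le C\,E\Bigl\|\sum_{t=1}^n\ep_tV_t\Bigr\|^p .
\end{equation}
Let $K_t$ be the smallest $j\le n$ which maximizes $|\ep'_{t+j}|w_j$. For $G\subset\{1,\dots,n\}$ define
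\[
V_t^*=\ep'_{t+K_t}x_{K_t},\qquad
V_t^G=\sum_{j\in G}\ep'_{t+j}x_j,\qquad
R_t^G=\sum_{j\in G\setminus\{K_t\}}\ep'_{t+j}x_j,
\]
and let $R_t=V_t-V_t^*$. By Lemma~\ref{trim},
\begin{equation}\label{Rmom}
\sum_{j\le n}w_j^\alpha\le C,\qquad E\|R_t^G\|^r\le C_r\quad\text{for }0<r<2\alpha .
\end{equation}
The largest terms can be controlled without any assumption on the class.

\begin{lemma}\label{maxpart}
Assume \eqref{norm}. Let $\chi_t\in\{0,1\}$ be functions of $(\ep'_s)$ and $(|\ep_s|)$. Then
\[
E\Bigl\|\sum_{t=1}^n\chi_t\ep_tV_t^*\Bigr\|^p\le Cb_n^p .
\]
\end{lemma}

\begin{proof}
By \eqref{contr}, applied to the signs of the $\ep_t$, we may take $\chi_t=1$. Condition on $(\ep_s')$ and group the terms according to the value of $K_t$. Each $\ep_t$ occurs in exactly one group. By stability, the sum has the conditional law of $\sum_{j\le n}\sigma_j\ep_jx_j$, where
\[
\sigma_j^\alpha=\sum_{t:K_t=j}|\ep'_{t+j}|^\alpha\le\sigma^\alpha:=\sum_{s=1}^{2n}|\ep'_s|^\alpha .
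\]
By \eqref{contr} and \eqref{norm}, its conditional $p$th moment is at most $2\sigma^p$. Lemma~\ref{weights} gives $E\sigma^p\le Cb_n^p$.
\end{proof}

The space $\B$ has \emph{Rademacher type $\alpha$} if
\[
E\Bigl\|\sum_tr_ty_t\Bigr\|\le c_\B\Bigl(\sum_t\|y_t\|^\alpha\Bigr)^{1/\alpha}
\]
for some $c_\B<\infty$ and all finite families $(y_t)$ in $\B$. For $\alpha\le1$ this always holds with $c_\B=1$. Finite-dimensional spaces and Hilbert spaces have type $\alpha$ for every $\alpha<2$.

\begin{proposition}\label{type}
If $\B$ has Rademacher type $\alpha$, then for all $n\ge2$,
\begin{equation}\label{typeineq}
E\|T_n\|^p\le C(1+c_\B^p)\,E\Bigl\|\sum_{j=1}^n\ep_jx_j\Bigr\|^p .
\end{equation}
If in addition \eqref{C} holds, then the functional limit theorem holds on $\A$.
\end{proposition}

\begin{proof}
By homogeneity we may assume \eqref{norm}. Apply the type inequality to the signs of the $\ep_t$, then Lemma~\ref{weights} given $(\ep'_s)$, and then \eqref{Rmom} with $r=\alpha$. With Jensen's inequality, this gives
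\[
E\Bigl\|\sum_t\ep_tR_t\Bigr\|^p
\le c_\B^pE\Bigl(\sum_t|\ep_t|^\alpha\|R_t\|^\alpha\Bigr)^{p/\alpha}
\le Cc_\B^pE\Bigl(\log n\sum_t\|R_t\|^\alpha\Bigr)^{p/\alpha}
\le Cc_\B^pb_n^p .
\]
Now \eqref{typeineq} follows from \eqref{decoupled} and Lemma~\ref{maxpart}.

For S$\alpha$S vectors, convergence in probability implies convergence in $L^p$, because their moments of order less than $\alpha$ are equivalent \cite[Proposition 5.6]{LT}. So \eqref{C} implies
\begin{equation}\label{sm}
s_m:=\sup_nE\Bigl\|\sum_{m<j\le n}\ep_jx_j\Bigr\|^p\to0,\qquad m\to\infty .
\end{equation}
Applying \eqref{typeineq} with $x_1,\dots,x_m$ replaced by $0$, we obtain
\begin{equation}\label{tail}
\lim_{m\to\infty}\limsup_{n\to\infty}E\Bigl\|\sum_{j>m}Z_{n,j}x_j\Bigr\|^p=0 .
\end{equation}
The functional limit theorem follows from Lemma~\ref{DR}, \eqref{C} and \eqref{tail} by \cite[Theorem 4.2]{Bi}.
\end{proof}

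\subsection{Finite-dimensional distributions and the necessity of (C)}

\begin{theorem}\label{fidi}
Let $\alpha\in(0,2)$.
\begin{enumerate}
\item[(i)] The finite-dimensional distributions of $(T_n(\ba))_{\ba\in\ell^\alpha}$ converge to those of $(Y(\ba))_{\ba\in\ell^\alpha}$, jointly with $Z_{n,0}\Rightarrow Y_0$.
\item[(ii)] If $(T_n(\ba))_n$ is tight, then $\ba\in\ell^\alpha$.
\item[(iii)] If $(T_n)$ or $(T_n/Z_{n,0})$ is tight in $\B$, then \eqref{C} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Proposition~\ref{type} for finite sets $\A\subset\ell^\alpha$.

For (ii) we follow the idea of \cite[Remark 3.4]{CMS}. Given $(|\ep_t|)$, the variable $T_n(\ba)$ is a Rademacher chaos of order two. Let $v_n^2$ be its conditional variance. Its conditional fourth moment is at most $81v_n^4$ by hypercontractivity. By the Paley--Zygmund inequality, $|T_n(\ba)|\ge v_n/2$ with conditional probability at least $c$. Hence $(v_n)$ is tight. The sums $\sum_{j\le m}a_jZ_{n,j}$ are conditionally centered with variance at most $v_n^2$, so they are tight in $(m,n)$. By Lemma~\ref{DR}, the sums $\sum_{j\le m}a_jY_j$ are tight in $m$. This means that $\ba\in\ell^\alpha$.

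In (iii) the two assumptions are equivalent, since $Z_{n,0}\Rightarrow Y_0>0$. By (ii), $\A\subset\ell^\alpha$. By (i), any subsequential limit of $T_n$ in $\B$ has the finite-dimensional distributions of $Y$. Now apply Lemma~\ref{IN}.
\end{proof}

\subsection{Weak convergence in the case $\alpha\in(0,1]$}

\begin{theorem}\label{small}
Let $\alpha\in(0,1]$. The functional limit theorem holds on $\A$ if and only if \eqref{C} holds. For $\alpha<1$, this is the case if and only if
\[
\sum_{j\ge1}\sup_{\ba\in\A}|a_j|^\alpha<\infty .
\]
\end{theorem}

\begin{proof}
Every Banach space has type $\alpha\le1$, so the first assertion follows from Proposition~\ref{type} and Theorem~\ref{fidi}(iii). Under \eqref{C} we have $w_jY_j\to0$ a.s., and the Borel--Cantelli lemma gives $\sum w_j^\alpha<\infty$. Conversely, if $\alpha<1$ and $\sum w_j^\alpha<\infty$, then $\sum w_j|Y_j|<\infty$ a.s.\ by the three-series theorem.
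\end{proof}

For $\alpha=1$, the same argument shows that $\sum w_j(1+\log^+(1/w_j))<\infty$ implies \eqref{C}. Thus the envelope condition which \cite[Theorem 3.5]{CMS} uses for $\alpha<1$ is also sufficient for $\alpha=1$.

\subsection{Weak convergence in the case $\alpha\in(1,2)$}

Let $D_k=\{2^k,\dots,2^{k+1}-1\}$ for $k\ge0$. As in \cite{CMS}, put
\[
\rho_k(\ba,\ba')=\max_{j\in D_k}j\,|a_j-a'_j| ,
\]
and let $N(\epsilon,\A,\rho_k)$ be the least number of $\rho_k$-balls of radius $\epsilon$, centered in $\A$, which cover $\A$.

\begin{theorem}\label{large}
Let $\alpha\in(1,2)$. Assume that there are $\epsilon_k>0$ with $\sum_k\epsilon_k<\infty$ and
\begin{equation}\tag{E}\label{E}
\log N(\epsilon_k,\A,\rho_k)=O\bigl(k^{1/(\alpha-1)}\log k\bigr),\qquad k\to\infty .
\end{equation}
Then the functional limit theorem holds on $\A$ if and only if \eqref{C} holds. The same is true without \eqref{E} if $\B$ has Rademacher type $\alpha$.
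\end{theorem}

\begin{remark}\label{correction}
Theorem 3.7 of \cite{CMS} asserts functional convergence for $\alpha\in[1,2)$ if $\A\subset\ell^\alpha\log\ell$ and
\[
N(\epsilon,\A,\rho_k)\le\mathrm{const}\,[1+(2^k/\epsilon)^\beta]\quad\text{for some }\beta\in(0,\alpha).
\]
These hypotheses are not sufficient. The functions $f_k(\lambda)=k^{-1/\alpha}\cos(2^k\lambda)$, $k\ge1$, together with $0$, satisfy them with $N(\epsilon,\A,\rho_k)\le2$. However, $\sup_kk^{-1/\alpha}|Y_{2^k}|=\infty$ a.s. (The initial term of the chaining, $N(\epsilon_{k,0},\F,\rho_k)p_{k,0}$, is not estimated in that proof.) The entropy bound above implies \eqref{E} with $\epsilon_k=2^{-k}$. So Theorems~\ref{small} and~\ref{large} show that \eqref{C} is exactly the missing assumption.
\end{remark}

We prepare the proof with two lemmas and a comparison inequality. Here $p=1$, $n\ge16$, and we keep the notation of Section~\ref{comparison}. Note that \eqref{Rmom} now applies with $r=2$. Put
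\[
q=\frac1{\alpha-1},\qquad\kappa=\frac1\alpha-\frac12,\qquad\Lambda=\log n .
\]
The first lemma deals with the rows in which $|\ep_t|$ is large. Its proof uses random selection in the manner of Maurey's empirical method.

\begin{lemma}\label{rows}
Assume \eqref{norm}. Let $G\subset\{1,\dots,L\}$ with $L\le n$, and put $Q=n/L$. For $M\ge1$ and $\theta=(n/M)^{1/\alpha}$,
\[
E\Bigl\|\sum_{t=1}^n\ep_t\ind{|\ep_t|>\theta}V_t^G\Bigr\|
\le Cn^{1/\alpha}\bigl[(1+\log M)^{1/\alpha}+(M/Q)^{1-1/\alpha}\bigr].
\]
\end{lemma}

\begin{proof}
Divide $\{1,\dots,n\}$ into at most $2Q$ consecutive intervals $I_i$ of length $L$, the last one possibly shorter. Put $U_i=\sum_{t\in I_i}|\ep_t|\ind{|\ep_t|>\theta}$. Given $(\ep_t)$, and independently of $(\ep'_s)$, choose $t_i\in I_i$ with probabilities proportional to the terms of $U_i$ (arbitrarily if $U_i=0$). The sum in the lemma is the average over these choices of
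\[
\sum_iU_i\operatorname{sgn}(\ep_{t_i})V_{t_i}^G .
\]
For indices $i$ of the same parity, the vectors $V^G_{t_i}$ involve disjoint sets of variables $\ep'_s$. They are therefore conditionally i.i.d.\ S$\alpha$S vectors, with expected norm at most $1$. By Jensen's inequality and stability, the expectation in the lemma is at most $2E(\sum_iU_i^\alpha)^{1/\alpha}$.

The terms with $|\ep_t|>n^{1/\alpha}$ contribute at most $nE|\ep_1|\ind{|\ep_1|>n^{1/\alpha}}\le Cn^{1/\alpha}$ to $E(\sum_iU_i^\alpha)^{1/\alpha}$. Let $\bar U_i$ be the sum of the other terms of $U_i$. For independent $\xi_t\ge0$, subadditivity and concavity of $x^{\alpha-1}$ give
\[
E\Bigl(\sum_t\xi_t\Bigr)^\alpha=\sum_tE\,\xi_t\Bigl(\sum_s\xi_s\Bigr)^{\alpha-1}\le\sum_tE\xi_t^\alpha+\Bigl(\sum_tE\xi_t\Bigr)^\alpha .
\]
By \eqref{trunc}, it follows that $E\bar U_i^\alpha\le CL(1+\log M)+C(L\theta^{1-\alpha})^\alpha$. Sum over $i$ and use $Q^{1/\alpha}L\theta^{1-\alpha}=n^{1/\alpha}(M/Q)^{1-1/\alpha}$.
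\end{proof}

The second lemma says that a vector of small $\ell^\alpha$ norm has a small effect on most rows, simultaneously for all such vectors. It is responsible for the factor $\log k$ in \eqref{E}. For $\be\in\mathbb R^n$ write $R_t(\be)=\sum_{j\ne K_t}e_j\ep'_{t+j}$, and let
\[
\mathcal E=\{\be\in\mathbb R^n:\ |e_j|\le2w_j\text{ for all }j,\ |\be|_\alpha\le\Lambda^{-1/\alpha}\}.
\]

\begin{lemma}\label{spread}
Assume \eqref{norm}. With probability at least $1-C\Lambda^{-\kappa}$,
\[
\sup_{\be\in\mathcal E}\frac1n\sum_{t=1}^n|R_t(\be)|\le C\Lambda^{-\kappa}.
\]
\end{lemma}

\begin{proof}
Put $\tau_j=[\Lambda(w_j^\alpha+1/n)]^{-1/\alpha}$. Then, using \eqref{Rmom},
\[
w_j\tau_j\le\Lambda^{-1/\alpha},\qquad\tau_j^\alpha\le n/\Lambda,\qquad\sum_{j\le n}\tau_j^{-\alpha}\le C\Lambda .
\]
Define an $n\times n$ matrix $A$ by $A_{tj}=\tau_j^{\alpha/2-1}\ep'_{t+j}\ind{|\ep'_{t+j}|\le\tau_j}$. For $\be\in\mathcal E$ put $y_j=e_j\tau_j^{1-\alpha/2}$. Then
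\begin{equation}\label{three}
|R_t(\be)|\le|(Ay)_t|+\sum_j|e_j\ep'_{t+j}|\ind{|\ep'_{t+j}|>\tau_j}+2\Lambda^{-1/\alpha},
\end{equation}
where the last term bounds the summand $j=K_t$ of $(Ay)_t$.

The antidiagonals $t+j=s$ split $A$ into independent centered matrices. Each has at most one nonzero entry in every row and column, so its operator norm is at most $(n/\Lambda)^{1/2}$. For the same reason, both variance matrices in \eqref{bern} are diagonal. Their entries are at most $Cn$, because $EA_{tj}^2\le C$. By \eqref{bern}, $\|A\|_{\rm op}\le C(n\Lambda)^{1/2}$ with probability at least $1-2/n$. Moreover,
\[
|y|_2^2=\sum_j|e_j|^\alpha(|e_j|\tau_j)^{2-\alpha}\le C\Lambda^{-1-2\kappa}.
\]
On that event, therefore, $n^{-1}|Ay|_1\le n^{-1/2}\|A\|_{\rm op}|y|_2\le C\Lambda^{-\kappa}$ for all $\be\in\mathcal E$.

Next let $\Theta=\sup_{u>0}u^\alpha\#\{1\le s\le2n:|\ep'_s|>u\}$. A union bound over the order statistics gives
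\[
P(\Theta>n\Lambda^\kappa)\le\sum_{i\ge1}\binom{2n}{i}\Bigl(\frac{Ci}{n\Lambda^\kappa}\Bigr)^i\le\sum_{i\ge1}(2eC\Lambda^{-\kappa})^i ,
\]
so this probability is at most $C\Lambda^{-\kappa}$, with a larger $C$. Integration by parts shows that $\sum_{s\le2n}|\ep'_s|\ind{|\ep'_s|>\tau}\le C\Theta\tau^{1-\alpha}$ for all $\tau>0$. If $\Theta\le n\Lambda^\kappa$, the average over $t$ of the second term in \eqref{three} is thus at most
\[
C\Lambda^\kappa\sum_j|e_j|\tau_j^{1-\alpha}
\le C\Lambda^\kappa|\be|_\alpha\Bigl(\sum_j\tau_j^{-\alpha}\Bigr)^{1-1/\alpha}
\le C\Lambda^{\kappa+1-2/\alpha}=C\Lambda^{-\kappa}. \qedhere
\]
\end{proof}

\begin{proposition}\label{finite}
Let $\alpha\in(1,2)$. Suppose that for every $k\ge0$ the elements of $\A$ have at most $N_k$ different restrictions to $D_k$, where $\log(2N_k)\le C_0(k+2)^q\log(k+2)$. Then
\[
E\|T_n\|\le C\,E\Bigl\|\sum_{j=1}^n\ep_jx_j\Bigr\|,\qquad n\ge16,
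\]
with $C$ depending only on $\alpha$ and $C_0$.
\end{proposition}

\begin{proof}
Assume \eqref{norm}. By \eqref{decoupled}, we must show that $E\|\sum_t\ep_tV_t\|\le Cb_n$. Set
\[
M_0=\Lambda^q,\qquad\nu=\frac{q+2}{2\kappa},\qquad\delta=\kappa\Bigl(1-\frac\alpha2\Bigr),\qquad h=\frac\delta{2\nu}\in(0,1),
\]
and note that $n^{1/\alpha}M_0^{1-1/\alpha}=b_n$.

\emph{Step 1: the decomposition.} We partition the lags $1,\dots,n$ into groups $G$. To each group we attach numbers $L$, $Q=n/L$, $M$ and $\theta_G=(n/M)^{1/\alpha}$.
\begin{itemize}
\item The \emph{initial group} is the union of the $D_k$ with $2^{k+1}\le n\Lambda^{-\nu}$, if there are any. Here $L$ is the largest such $2^{k+1}$, and $M=\Lambda^\nu\le Q$.
\item Each remaining nonempty set $D_k\cap[1,n]$ is a \emph{late group}. Here $L=\min(2^{k+1},n)$ and $M=M_0Q^h$.
\end{itemize}
There are at most $C\log\Lambda$ late groups, and they satisfy $1\le Q\le\Lambda^\nu$. Since the blocks are dyadic, for each fixed $\eta>0$ the sum of $Q^{-\eta}$ over the late groups is bounded uniformly in $n$.

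Let $G(j)$ be the group containing $j$, and write $\ep_t^G=\ep_t\ind{|\ep_t|\le\theta_G}$. Then
\begin{equation}\label{split}
\sum_t\ep_tV_t=\sum_t\ep_t^{G(K_t)}V_t^*
+\sum_G\sum_t\ep_t\ind{|\ep_t|>\theta_G}V_t^G
+\sum_G\sum_t\ep_t^GR_t^G .
\end{equation}
The first term has expected norm at most $Cb_n$ by Lemma~\ref{maxpart}. By Lemma~\ref{rows}, the second has expected norm at most
\[
Cn^{1/\alpha}(\log\Lambda)^{1+1/\alpha}+Cb_n\sum_{G\text{ late}}Q^{-(1-h)(1-1/\alpha)}\le Cb_n .
\]
It remains to treat the third term.

\emph{Step 2: a sub-Gaussian bound and the initial group.} By \eqref{trunc},
\begin{equation}\label{var}
\sum_tE(\ep_t^G)^2\le Cn\theta_G^{2-\alpha}=C\theta_G^2M .
\end{equation}
Apply \eqref{subg} to the signs of the $\ep_t$, and use \eqref{var} and \eqref{Rmom}. For any $N$ elements $\ba^1,\dots,\ba^N$ of $\A$ we get
\begin{equation}\label{net}
E\max_{i\le N}\Bigl|\sum_t\ep_t^GR_t^G(\ba^i)\Bigr|\le Cn^{1/\alpha}M^{-\kappa}\sqrt{\log(2N)} .
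\end{equation}
The number $N$ of restrictions of $\A$ to the initial group satisfies $\log(2N)\le C\Lambda^{q+2}$. By the choice of $\nu$, this group contributes at most $Cn^{1/\alpha}$.

\emph{Step 3: a net in a late group.} Fix a late group $G$ and write $\theta=\theta_G$. The proof will be complete once we show that
\begin{equation}\label{goal}
E\Bigl\|\sum_t\ep_t^GR_t^G\Bigr\|\le Cb_nQ^{-h\kappa}.
\end{equation}
Let $\A_G\subset\mathbb R^n$ be the set of restrictions to $G$ of elements of $\A$, extended by zero. By \eqref{norm} and the Sudakov inequality \eqref{sud}, $\A_G$ contains a $\Lambda^{-1/\alpha}$-net for $|\cdot|_\alpha$ whose cardinality $N$ satisfies $\log(2N)\le CM_0$. By \eqref{net}, the maximum over this net contributes at most
\[
Cn^{1/\alpha}M^{-\kappa}M_0^{1/2}=Cb_nQ^{-h\kappa}.
\]
Subtract from each element of $\A_G$ a nearest point of the net. The differences form a set $\mathcal E_G\subset\mathcal E$ with
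\[
\log(2\#\mathcal E_G)\le CM_0\log\Lambda,\qquad
\max_{\be\in\mathcal E_G}|R_t(\be)|\le\beta_t:=2\|R_t^G\| .
\]
It remains to bound $E\max_{\be\in\mathcal E_G}|\sum_t\ep_t^GR_t(\be)|$.

\emph{Step 4: the differences.} Let $\Delta=\max_{\be\in\mathcal E_G}n^{-1}\sum_t|R_t(\be)|^\alpha$. On the event of Lemma~\ref{spread}, H\"older's inequality gives
\[
\Delta\le(C\Lambda^{-\kappa})^{2-\alpha}\Bigl(n^{-1}\sum_t\beta_t^2\Bigr)^{\alpha-1}.
\]
On its complement we use $\Delta\le n^{-1}\sum_t\beta_t^\alpha$. Since $E\beta_t^2\le C$, the complement contributes at most $C(\Lambda^{-\kappa})^{1-\alpha/2}$ to $E\Delta$. Hence
\begin{equation}\label{Delta}
E\Delta\le C\Lambda^{-\delta}.
\end{equation}

Put $u=\theta Q^{h/2}$, so that $uM_0=b_nQ^{-h\kappa}$. By \eqref{var}, the rows with $|\ep_t^G|\beta_t>u$ contribute at most
\[
u^{-1}\sum_tE(\ep_t^G)^2\,E\beta_t^2\le C\theta^2M/u=CuM_0 .
\]
For the other rows, condition on $(\ep'_s)$ and put
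\[
\xi_t(\be)=\ep_t^G\ind{|\ep_t^G|\beta_t\le u}R_t(\be),\qquad\be\in\mathcal E_G .
\]
These vectors are conditionally independent and symmetric, with entries bounded by $u$. By \eqref{trunc}, the conditional variance of $\xi_t(\be)$ is at most
\[
CR_t(\be)^2(u/\beta_t)^{2-\alpha}\le Cu^{2-\alpha}|R_t(\be)|^\alpha .
\]
So Lemma~\ref{bennett} applies with
\[
v/u^2=Cnu^{-\alpha}\Delta\le CM\Delta\le CM_0\Lambda^{\delta/2}\Delta .
\]
Take $z=(\delta/2)\log\Lambda$ in that lemma and use \eqref{Delta}. This gives
\[
E\max_{\be\in\mathcal E_G}\Bigl|\sum_t\xi_t(\be)\Bigr|
\le\frac{Cu}{\log\Lambda}\bigl(M_0\log\Lambda+M_0\Lambda^\delta E\Delta\bigr)\le CuM_0 ,
\]
which proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
Necessity is Theorem~\ref{fidi}(iii), and the case of type $\alpha$ is Proposition~\ref{type}. Now assume \eqref{E} and \eqref{C}. For each $k$ fix a minimal $\epsilon_k$-net for $\rho_k$; it is finite because the $w_j$ are finite. For $\ba\in\A$, let $\hat\ba$ agree on each $D_k$ with a point of the $k$th net nearest to $\ba$. Then
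\[
|a_j-\hat a_j|\le v_j:=2^{-k}\epsilon_k\quad(j\in D_k),\qquad\sum_jv_j<\infty .
\]
The class $\{(\hat a_j\ind{j>m})_j:\ba\in\A\}$ satisfies the hypothesis of Proposition~\ref{finite}, with $C_0$ independent of $m$. Also $E|Z_{n,j}|\le C$ for $j\ge1$, by the scalar case of \eqref{typeineq}. Pass from $\ba$ to $\hat\ba$, apply Proposition~\ref{finite}, and pass back. With $s_m$ as in \eqref{sm}, we obtain
\[
E\Bigl\|\sum_{j>m}Z_{n,j}x_j\Bigr\|\le C\Bigl(s_m+\sum_{j>m}v_j\Bigr),\qquad n\ge16 .
\]
This gives \eqref{tail}, and we conclude as in Proposition~\ref{type}.
\end{proof}

\begin{example}
Let $\alpha\in(1,2)$ and $\A=\{\ba(f):f\in\F\}$. We have $\rho_k(\ba(f),\ba(g))\le2^{k+1}\|f-g\|_{L^1}$. So \eqref{E} holds whenever the $L^1$-entropy of $\F$ at scale $\epsilon$ is $O((\log1/\epsilon)^{q})$. This covers uniformly bounded Vapnik--\v Cervonenkis classes of any index, and families with a H\"older parametrization by a bounded set of any finite dimension. Examples 3.8 and 3.9 of \cite{CMS} restrict both the dimension and the index.

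To check \eqref{C}, note that \eqref{subg} and \eqref{square} give
\[
E\Bigl\|\sum_{j\in D_k}\ep_jx_j\Bigr\|\le C\sqrt{\log(2N(\epsilon_k,\A,\rho_k))}\Bigl(\sum_{j\in D_k}w_j^\alpha\Bigr)^{1/\alpha}+C\epsilon_k .
\]
Under \eqref{E}, it is therefore enough that $w_j=O(j^{-s})$ for some $s>1/\alpha$. The indicators of intervals studied in \cite{KM} have $s=1$.
\end{example}

\begin{example}
For an ellipsoid $\A=\{\ba:\sum a_j^2/c_j^2\le1\}$ with $c_j>0$, the space $\B$ is a Hilbert space, and \eqref{C} means that $\sum c_j^2Y_j^2<\infty$ a.s. Hence, for every $\alpha\in(0,2)$, the functional limit theorem holds if and only if $\sum c_j^\alpha<\infty$. For the Sobolev ellipsoid $c_j=j^{-s}$, the condition is $s>1/\alpha$.
\end{example}

\subsection{Optimality of the entropy condition}

\begin{theorem}\label{sharp}
Let $\alpha\in(1,2)$, and let $H_k\ge0$ satisfy
\[
\limsup_{k\to\infty}\frac{H_k}{k^{1/(\alpha-1)}\log k}=\infty .
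\]
There is a countable compact set $\A\subset\ell^\alpha$ of finitely supported sequences such that \eqref{C} holds and
\[
\log N(\epsilon,\A,\rho_k)\le H_k\qquad\text{for all }\epsilon>0,\ k\ge0,
\]
but $(\|T_n\|)$ is not bounded in probability.
\end{theorem}

The corresponding functions are trigonometric polynomials, and the limit process is sample-continuous. The construction uses the fact that $2m$ choices of positions and signs can align $m^2$ terms of a quadratic form. The same effect makes rank-one matrices a basic example for chaos processes; see \cite[Chapter 15]{Ta}. Here it has to be realized within Toeplitz matrices.

\begin{proof}
\emph{Step 1: one block.} Let $m\ge16$, let $d$ be the power of two in $[4m^4,8m^4)$, and let $k$ satisfy $2^{k-1}\ge d$. Put $n=2^{k+1}$. Let $\Phi$ be the set of functions on $\mathbb Z/d\mathbb Z$ of the form
\[
\phi=\sum_{i,l=1}^m\sigma_i\sigma'_l\,1_{\{v_l-u_i\}},
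\]
where $\sigma_i,\sigma_l'\in\{-1,1\}$ and $u_i,v_l$ are residues whose $m^2$ differences $v_l-u_i$ are distinct. Let $\A_{k,m}$ consist of the sequences $a_j=\phi(j\bmod d)\ind{j\in D_k}$, $\phi\in\Phi$. Then
\begin{equation}\label{card}
\log(1+\#\A_{k,m})\le\log\bigl(1+(2d)^{2m}\bigr)\le Cm\log m .
\end{equation}

\emph{Step 2: the linear series is small.} We claim that
\begin{equation}\label{upper}
E\max_{\ba\in\A_{k,m}}\Bigl|\sum_ja_j\ep_j\Bigr|\le Cn^{1/\alpha}m^{1-1/\alpha}.
\end{equation}
Summing over residue classes gives $\sum_ja_j\ep_j=(2^k/d)^{1/\alpha}\sum_y\phi(y)\xi_y$, where the $d$ variables $\xi_y$ are i.i.d.\ copies of $\ep_1$. Put $u=(d/m)^{1/\alpha}$. The terms with $|\xi_y|>u$ contribute at most $Cdu^{1-\alpha}=Cmu$ to $E\max_\phi|\sum_y\phi(y)\xi_y|$. To the other terms apply Lemma~\ref{bennett}, with $v/u^2=Cm^2u^{-\alpha}\le C/m$ and $z=\log m$. By \eqref{card}, they also contribute at most $Cmu$. This proves \eqref{upper}.

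\emph{Step 3: the quadratic form is large.} We claim that
\begin{equation}\label{lower}
P\Bigl(\max_{\ba\in\A_{k,m}}|T_n(\ba)|\ge c\,n^{1/\alpha}m^{2-2/\alpha}k^{-1/\alpha}\Bigr)\ge\frac18 .
\end{equation}
Let $t_1,\dots,t_m$ be the positions of the $m$ largest values of $|\ep_t|$ in $(0,n/4]$. Define $s_1,\dots,s_m$ in the same way in $(3n/4,n]$. All differences $s_l-t_i$ lie in $D_k$.

The positions are two independent uniform samples without replacement. Given all the other positions, any one of them falls in a prescribed residue class modulo $d$ with probability at most $2/d$. Hence the $m^2$ differences are distinct modulo $d$ with probability at least $1-m^4/d\ge3/4$.

For small $c$, the number of $t$ in either interval with $|\ep_t|>c(n/m)^{1/\alpha}$ is binomial with mean at least $2m$. By Chebyshev's inequality, it is less than $m$ with probability at most $2/m\le1/8$. So, with probability at least $1/2$, the differences are distinct and all $2m$ selected absolute values exceed $c(n/m)^{1/\alpha}$.

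On this event, let $\ba^*\in\A_{k,m}$ be defined by the residues of the $t_i,s_l$ and the signs of the $\ep_{t_i},\ep_{s_l}$. Since $\ba^*$ is supported in $D_k$,
\[
b_nT_n(\ba^*)=\sum_{1\le t\le n/2<s\le n}a^*_{s-t}\ep_t\ep_s .
\]
Condition on all absolute values and on the $2m$ selected signs. We may reverse all unselected signs in $[1,n/2]$, in $(n/2,n]$, in both, or in neither. These four operations preserve $\ba^*$ and the conditional law. The average of the four resulting values of $b_nT_n(\ba^*)$ is
\[
\sum_{i,l=1}^m|\ep_{t_i}\ep_{s_l}|\ge c^2m^2(n/m)^{2/\alpha}.
\]
Thus $b_nT_n(\ba^*)$ is at least this large with conditional probability at least $1/4$. This proves \eqref{lower}.

\emph{Step 4: assembling the blocks.} Choose $k_1<k_2<\cdots$ and put $n_i=2^{k_i+1}$ and $m_i=\lceil(4^{i\alpha}k_i)^q\rceil$. If $k_i\ge4^{i\alpha}$, then $m_i\ge16$ and
\[
m_i\log m_i\le C4^{i\alpha q}k_i^q\log k_i .
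\]
By the assumption on $(H_k)$, we can choose the $k_i$ so that, in addition, $2^{k_i-1}\ge8m_i^4$ and the right-hand side of \eqref{card} for $m=m_i$ is at most $H_{k_i}$. Define
\[
\A=\{0\}\cup\bigcup_{i\ge1}2^{-i}n_i^{-1/\alpha}m_i^{1/\alpha-1}\A_{k_i,m_i}.
\]
The entropy bound holds for $k=k_i$ by \eqref{card}. For all other $k$, the covering number is $1$. The $i$th piece is finite and its elements have $\ell^\alpha$ norm at most $2^{-i}$, so $\A$ is compact.

By \eqref{upper}, $E\|\sum_{j\in D_{k_i}}Y_jx_j\|\le C2^{-i}$. Hence $\sum Y_jx_j$ converges in $L^1$, and therefore a.s. Finally, \eqref{lower} shows that with probability at least $1/8$,
\[
\|T_{n_i}\|\ge c\,2^{-i}m_i^{1-1/\alpha}k_i^{-1/\alpha}\ge c\,2^i . \qedhere
\]
\end{proof}

\section{The linear process case}\label{linear}

Let $X_t=\sum_{j\in\mathbb Z}\psi_j\ep_{t-j}$ and $\psi(\lambda)=\sum_j\psi_je^{-ij\lambda}$. We assume that
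\begin{equation}\label{filter}
\sum_{d\ge1}\Psi_d^\alpha<\infty,\qquad\text{where }\Psi_d=\Bigl(\sum_{|j|\ge d}\psi_j^2\Bigr)^{1/2}.
\end{equation}
The condition of \cite[Lemma 4.1]{CMS} implies $\sum|\psi_j||j|^{2/\alpha}<\infty$. This gives $\Psi_d=O(d^{-2/\alpha})$, and hence \eqref{filter}. For $|\psi_j|\asymp|j|^{-s}$, that condition requires $s>1+2/\alpha$, while \eqref{filter} requires only $s>1/2+1/\alpha$. In this section, constants may depend on $(\psi_j)$.

\begin{lemma}\label{remainder}
If \eqref{filter} holds and $\F$ is bounded in $L^2[0,\pi]$, then
\[
\frac n{b_n}\sup_{f\in\F}\bigl|J_{n,X}(f)-J_{n,\ep}(f|\psi|^2)\bigr|=O_P\bigl((\log n)^{1/2-1/\alpha}\bigr).
\]
\end{lemma}

\begin{proof}
Fix $r$ with $2\alpha/(2+\alpha)<r<\min(1,\alpha)$. By monotonicity, $\Psi_d\le Cd^{-1/\alpha}$. H\"older's inequality on dyadic blocks then gives $\sum|\psi_j|^r<\infty$. In particular, $X_t$ is well defined and $\psi$ is bounded.

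Let $F_X(\lambda)=\sum_{t=1}^nX_te^{-i\lambda t}$, define $F_\ep$ in the same way, and put $W=F_X-\psi F_\ep$, as in \cite{MGKA,CMS}. Then
\begin{equation}\label{CS}
n\bigl|J_{n,X}(f)-J_{n,\ep}(f|\psi|^2)\bigr|\le\|f\|_{L^2}\|W\|_{L^2}\bigl(\|F_X\|_\infty+\|\psi F_\ep\|_\infty\bigr).
\end{equation}
The Salem--Zygmund inequality \cite[Chapter 6]{Ka} states that
\[
E\sup_\lambda\Bigl|\sum_{t=1}^nr_tc_te^{-i\lambda t}\Bigr|\le C\sqrt{\log n}\,|c|_2 .
\]
Together with \eqref{square}, it gives $E\|F_\ep\|_\infty^r\le C(n^{1/\alpha}\sqrt{\log n})^r$. By stationarity, $E\|F_X\|_\infty^r\le\sum_j|\psi_j|^r\,E\|F_\ep\|_\infty^r$.

Next, $W=\sum_{t\in\mathbb Z}\ep_tg_t$, where
\[
g_t(\lambda)=\sum_j\psi_je^{-i\lambda(t+j)}\bigl(\ind{1\le t+j\le n}-\ind{1\le t\le n}\bigr).
\]
Let $d(t)\ge1$ be the least $|j|$ for which the bracket is nonzero. Then $\|g_t\|_{L^2}\le C\Psi_{d(t)}$, and each value of $d(t)$ occurs at most four times. Averaging over the signs and using \eqref{square}, we get
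\[
E\|W\|_{L^2}^r\le E\Bigl(\sum_t\ep_t^2\|g_t\|_{L^2}^2\Bigr)^{r/2}\le C\Bigl(\sum_d\Psi_d^\alpha\Bigr)^{r/\alpha}\le C .
\]
So the right-hand side of \eqref{CS} is $O_P(n^{1/\alpha}\sqrt{\log n})$, uniformly over $\F$.
\end{proof}

Combining Lemma~\ref{remainder} with \eqref{JT} and Theorems~\ref{fidi}, \ref{small} and~\ref{large}, we obtain the following result.

\begin{corollary}
Assume \eqref{filter}, let $\F$ be bounded in $L^2[0,\pi]$, and put $\A=\{\ba(f|\psi|^2):f\in\F\}$. If $\alpha>1$, assume also that $\A$ satisfies \eqref{E} or that $\B$ has Rademacher type $\alpha$. Then the processes
\[
\frac n{b_n}\bigl[J_{n,X}(f)-a_0(f|\psi|^2)\gamma_{n,\ep}(0)\bigr],\qquad f\in\F,
\]
converge weakly in $\ell^\infty(\F)$ to a tight limit if and only if $\A$ satisfies \eqref{C}. In that case the limit is $(2Y(\ba(f|\psi|^2)))_{f\in\F}$, and the convergence holds jointly with $Z_{n,0}\Rightarrow Y_0$.
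\end{corollary}

\appendix
\section{Appendix}

We first list the known inequalities used above. Since $P(|\ep_1|>u)\asymp\min(1,u^{-\alpha})$, we have, for $0<u\le v$,
\begin{equation}\label{trunc}
\begin{gathered}
E|\ep_1|^p\ind{|\ep_1|>u}\le Cu^{p-\alpha},\qquad E\ep_1^2\ind{|\ep_1|\le u}\le Cu^{2-\alpha},\\
E|\ep_1|^\alpha\ind{u<|\ep_1|\le v}\le C(1+\log(v/u)).
\end{gathered}
\end{equation}
Khintchine's inequality and stability give, for $0<r<\alpha$,
\begin{equation}\label{square}
E\Bigl(\sum_tc_t^2\ep_t^2\Bigr)^{r/2}\le C_rE\Bigl|\sum_tc_t\ep_t\Bigr|^r=C_r'|c|_\alpha^r .
\end{equation}
For fixed $y_t\in\mathbb R^N$, the sub-Gaussian maximal inequality gives
\begin{equation}\label{subg}
E\Bigl|\sum_tr_ty_t\Bigr|_\infty\le\Bigl(2\log(2N)\sum_t|y_t|_\infty^2\Bigr)^{1/2}.
\end{equation}
For independent symmetric random vectors $\xi_t$ and constants $|c_t|\le1$, the contraction principle \cite[Theorem 4.4]{LT} gives
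\begin{equation}\label{contr}
P\Bigl(\Bigl\|\sum_tc_t\xi_t\Bigr\|>u\Bigr)\le2P\Bigl(\Bigl\|\sum_t\xi_t\Bigr\|>u\Bigr).
\end{equation}
For vectors $y_{ts}$ in a Banach space, the decoupling theorem of de la Pe\~na and Montgomery-Smith \cite[Theorem 1]{PM} gives, with an absolute constant $C$,
\begin{equation}\label{dec}
P\Bigl(\Bigl\|\sum_{t<s}\ep_t\ep_sy_{ts}\Bigr\|\ge u\Bigr)\le CP\Bigl(C\Bigl\|\sum_{t<s}\ep_t\ep'_sy_{ts}\Bigr\|\ge u\Bigr).
\end{equation}
For $\alpha\in(1,2)$, $S\subset\mathbb R^n$ and $\eta>0$, the Sudakov inequality of Marcus and Pisier \cite{MP} (see also \cite[Chapter 5]{LT}) states that
\begin{equation}\label{sud}
\eta\,\bigl(\log N(\eta,S,|\cdot|_\alpha)\bigr)^{1-1/\alpha}\le C\,E\sup_{\ba\in S}\Bigl|\sum_ja_j\ep_j\Bigr| .
\end{equation}
Finally, let $A_s$ be independent centered real $n\times n$ matrices with $\|A_s\|_{\rm op}\le b$. Suppose that $\sum EA_sA_s^{\top}$ and $\sum EA_s^{\top}A_s$ have operator norm at most $v$. The matrix Bernstein inequality \cite[Theorem 1.6]{Tr} states that
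\begin{equation}\label{bern}
P\Bigl(\Bigl\|\sum_sA_s\Bigr\|_{\rm op}\ge u\Bigr)\le2n\exp\Bigl(-\frac{u^2/2}{v+bu/3}\Bigr).
\end{equation}

The next three lemmas are of a standard kind. We prove them in the form in which they are used.

\begin{lemma}\label{weights}
For $n\ge2$ and real $c_1,\dots,c_n$,
\[
E\Bigl(\sum_{t=1}^n|c_t\ep_t|^\alpha\Bigr)^{p/\alpha}\le C\Bigl(\log n\sum_{t=1}^n|c_t|^\alpha\Bigr)^{p/\alpha}.
\]
\end{lemma}

\begin{proof}
Assume $\sum|c_t|^\alpha=1$. By \eqref{trunc},
\[
\sum_tE|c_t\ep_t|^\alpha\ind{|c_t\ep_t|\le1}\le C\sum_t|c_t|^\alpha\bigl(1+\log|c_t|^{-\alpha}\bigr)\le C\log n
\]
and $\sum_tE|c_t\ep_t|^p\ind{|c_t\ep_t|>1}\le C$. Now use the concavity and subadditivity of $x^{p/\alpha}$.
\end{proof}

\begin{lemma}\label{trim}
Assume \eqref{norm}, and let $K$ be the smallest $j\le n$ which maximizes $u_j=|\ep_j|w_j$. Then $\sum_{j\le n}w_j^\alpha\le C$. Moreover, for $G\subset\{1,\dots,n\}$ and $0<r<2\alpha$,
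\[
E\Bigl\|\sum_{j\in G\setminus\{K\}}\ep_jx_j\Bigr\|^r\le C_r,
\]
where $C_r$ depends only on $r$ and $\alpha$.
\end{lemma}

\begin{proof}
By L\'evy's inequality and \eqref{norm}, $P(\max_ju_j>4^{1/p})\le1/2$. Hence $\max_jw_j\le C$ and $\sum_jP(u_j>4^{1/p})\le\log2$. This gives $\sum w_j^\alpha\le C$.

Let $V'=\sum_{j\in G}\ep_jx_j\ind{u_j\le1}$. Its summands are independent, symmetric and bounded by $1$ in norm. By \eqref{contr}, applied given $(|\ep_j|)$, we have $P(\|V'\|>u)\le2u^{-p}$. The Hoffmann-J\o rgensen inequality \cite[Proposition 6.8]{LT} bounds each moment of such a sum in terms of a quantile and the bound on the summands. So $E\|V'\|^r\le C_r$.

Let $N=\#\{j:u_j>1\}$, and let $u_{(2)}$ be the second largest of the $u_j$. The norm in the lemma is at most $\|V'\|+1+Nu_{(2)}$. We have
\[
Ee^N\le\exp\Bigl(C\sum_jw_j^\alpha\Bigr)\le C,\qquad
P(u_{(2)}>u)\le\Bigl(\sum_jP(u_j>u)\Bigr)^2\le Cu^{-2\alpha}.
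\]
H\"older's inequality completes the proof.
\end{proof}

The last lemma is a maximal form of Bennett's inequality.

\begin{lemma}\label{bennett}
Let $\xi_t$ be independent symmetric random vectors in $\mathbb R^N$ with $|\xi_t|_\infty\le u$ and $\max_{i\le N}\sum_tE\xi_t(i)^2\le v$. Then, for every $z>0$,
\[
E\Bigl|\sum_t\xi_t\Bigr|_\infty\le\frac uz\Bigl(\log(2N)+\frac v{u^2}e^z\Bigr).
\]
\end{lemma}

\begin{proof}
For $|x|\le1$ we have $\cosh(zx)\le1+x^2e^z$. Hence $E\exp(\pm zu^{-1}\sum_t\xi_t(i))\le\exp(e^zv/u^2)$. Sum over $i$ and both signs, and apply Jensen's inequality.
\end{proof}

\end{document}
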